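# Non-thermal production of Higgsino dark matter by clustered late-decaying scalar fields

Claude

*Autonomous unpublished manuscript*

**Abstract**

Calculations of Higgsino dark matter (DM) from modulus decay treat the modulus as homogeneous, although a scalar that dominates the universe for long collapses into halos before it decays. We remove this assumption. For any sub-horizon distribution of the scalar in a plasma at pressure equilibrium, and for any flow and diffusion coefficient, we prove that the relic abundance lies between the homogeneous result and an explicit lower bound. Both ends are optimal, and the lower one is approached by self-gravitating halos. We also find the optimal range when the one-point density distribution of the scalar is given. For the Higgsino, the lower end is about 0.3 times the homogeneous abundance. At reheating temperatures of 5, 10 and 20 GeV, the DM mass can therefore reach about 470, 590 and 740 GeV, compared with the known values of 300, 400 and 500 GeV.

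## I. INTRODUCTION

The Higgsino is a simple supersymmetric candidate for dark matter (DM). When the other superparticles are heavy, its annihilation is fixed by the electroweak interactions, and thermal freeze-out gives the observed density for a mass of 1.1–1.2 TeV [1].

A lighter Higgsino can be the DM if it is produced by a long-lived scalar $\phi$, which we call the modulus [2–6]. Fukuda, Li, Moroi and Niki [7] calculated this abundance including coannihilation and the Sommerfeld effect, the latter being a 5–10% correction. For reheating temperatures $T_{\rm R}=5$, 10 and 20 GeV, they found DM masses of about 300, 400 and 500 GeV. Non-thermal Higgsinos have since been discussed in Refs. [8, 9].

These calculations use homogeneous Boltzmann equations. During modulus domination, however, sub-horizon density contrasts grow with the scale factor [10]. A contrast of a few times $10^{-5}$ becomes non-linear once the expansion rate has fallen by about $10^7$, whereas the era followed in Ref. [7] spans a factor of $10^{20}$. The modulus then decays inside halos. Since annihilation is quadratic in the DM density, its rate cannot be obtained from the average density.

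The evaporation of such halos was studied in Refs. [11–13], with the aim of finding the later power spectrum. Local annihilation around a decaying Q-ball was estimated in Refs. [14, 15] by following the diffusion of the neutralinos. We know of no determination of the relic abundances that a clustered modulus can produce.

In this paper we determine their full range. The result of Ref. [7] is its upper end, and its lower end is about three times smaller. The idea behind the two ends comes from chemical reactor theory, where maximal mixing and complete segregation bound the conversion of a convex reaction [16]. We derive the corresponding bounds for an expanding plasma with entropy injection and thermal pair creation. We then sharpen them for a prescribed density distribution, and show that the lower end is compatible with the gravitational dynamics of the modulus.

Section II collects the properties of the Higgsino that we need, and Sec. III sets up the local equations. The bounds are derived in Sec. IV and evaluated in Sec. V. We conclude in Sec. VI.

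## II. HIGGSINO DM

We consider the states $\chi_1^0$, $\chi_2^0$ and $\chi_1^\pm$, with DM mass $m$. As in Ref. [7], they are in kinetic equilibrium with the plasma and in chemical equilibrium with each other. Their total density $n$ then annihilates with an effective cross section $\sigma(T)\equiv\langle\sigma_{\rm eff}v_{\rm rel}\rangle$.

Our bounds hold for any positive $\sigma(T)$, so coannihilation, mass splittings and the Sommerfeld effect are all allowed. For numerical values we use the $s$-wave cross section at temperatures above the splittings [1],

$$
\sigma=K\,\frac{\pi\left(81\alpha_2^2+12\alpha_2\alpha_Y+43\alpha_Y^2\right)}{128\,m^2}\simeq\frac{2.34\times10^{-3}\,K}{m^2}. \tag{1}
$$

The tree-level factor also follows from the traces of the absorptive matrices of Ref. [7]. We used $\alpha_2^{-1}=30.55$ and $\alpha_Y^{-1}=96.35$, their values at 600 GeV. The factor $K$ represents the Sommerfeld enhancement, and we take $K=1.05\pm0.05$ in view of Ref. [7].

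Higgsinos move very little relative to the plasma. Electromagnetic scattering of the charged state relaxes their momentum at a rate of order $\alpha^2T^2/m$, so the diffusion coefficient is $D\sim1/(\alpha^2T)$. For $T\lesssim20$ GeV, the distance $\ell$ diffused in a Hubble time satisfies

$$
H\ell\sim\sqrt{DH}\lesssim10^{-6}. \tag{2}
$$

For a modulus mass $m_\phi=10^5$ GeV, the stopping length of a newly produced Higgsino, of order $m_\phi/(\alpha^2T^2)$, is shorter still.

By comparison, the linear density contrast on a scale $L$ is of order $10^{-5}/(HL)^2$. The largest non-linear structures thus have $HL\sim10^{-3}$–$10^{-2}$, and diffusion cannot smooth them.

## III. NON-THERMAL PRODUCTION OF DM

The modulus has decay rate $\Gamma_\phi$ and gives $B$ Higgsinos per decay on average. We define $T_{\rm R}$ as in Ref. [7], by $\pi^2g_*T_{\rm R}^4/30=3M_{\rm Pl}^2\Gamma_\phi^2$.

From now on, $\langle\cdots\rangle$ denotes a volume average over a periodic comoving box, or over a cell with no flux through its boundary. The clustering is described by

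$$
w(\mathbf x,t)\equiv\rho_\phi/\langle\rho_\phi\rangle,\qquad w\ge0,\qquad\langle w\rangle=1. \tag{3}
$$

We make two physical approximations.

- **The plasma is at pressure equilibrium.** Sound crosses the structures in much less than a Hubble time, and the pressure depends only on temperature. Thus $T$ and the entropy density $s$ are uniform, up to corrections of the order of the squared flow velocity and the gravitational potential. A small region of fast flow around a compact halo is regarded as part of the source.
- **The energy stored in Higgsinos is neglected.** It is at most a fraction of order $Bm/m_\phi$ of the energy released.

Let $\mathbf v$ be the peculiar velocity of the plasma and $\nabla$ the physical gradient. The local balance equations are

$$
\dot s+3Hs+s\nabla\cdot\mathbf v=\Gamma_\phi\rho_\phi/T, \tag{4}
$$

$$
\partial_tn+3Hn+\nabla\cdot(n\mathbf v)-D\nabla^2n=-\sigma(n^2-n_{\rm eq}^2)+B\Gamma_\phi\rho_\phi/m_\phi . \tag{5}
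$$

The average of Eq. (4) shows that $T(t)$ is the same as in the homogeneous case. With $a$ the scale factor, define

$$
Y=\frac ns,\qquad S=a^3s,\qquad q=\frac{\dot S}{S}=\frac{\Gamma_\phi\langle\rho_\phi\rangle}{Ts},\qquad\lambda=\sigma s,\qquad Y_\phi=\frac{BT}{m_\phi}. \tag{6}
$$

Here $Y_\phi$ is the number of Higgsinos injected per unit of injected entropy. Equations (4) and (5) become

$$
\nabla\cdot\mathbf v=q(w-1), \tag{7}
$$

$$
(\partial_t+\mathbf v\cdot\nabla-D\nabla^2)Y=-\lambda(Y^2-Y_{\rm eq}^2)+qw(Y_\phi-Y). \tag{8}
$$

Equation (7) says that a halo emits plasma as well as DM. This plasma pushes the older plasma away and carries the new Higgsinos with it.

We start at a time $t_I$ with a uniform yield $Y_I$, and evaluate the abundance at a late time $t_E$. We allow any bounded $w$ obeying Eq. (3), any Lipschitz flow obeying Eq. (7), and any $D(t)\ge0$. By the maximum principle, $Y$ stays between zero and the largest value of $Y_I$, $Y_{\rm eq}$ and $Y_\phi$.

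For $w=1$, Eq. (8) is the usual Boltzmann equation,

$$
\dot Y_{\rm hom}=-\lambda(Y_{\rm hom}^2-Y_{\rm eq}^2)+q(Y_\phi-Y_{\rm hom}). \tag{9}
$$

Annihilation is efficient when $B\gg B_*\sim m_\phi/(M_{\rm Pl}T_{\rm R}^2\sigma)$. This holds by many orders of magnitude for the parameters of Ref. [7], namely $B\ge10^{-2}$ and $m_\phi=10^5$ GeV.

## IV. CALCULATION OF THE DM ABUNDANCE

Let $G(Y,t)$ be a smooth function, with primes denoting derivatives in $Y$. Multiply Eq. (8) by $G'$ and average. Integration by parts and Eq. (7) give $-\langle\mathbf v\cdot\nabla G\rangle=q\langle(w-1)G\rangle$. Hence

$$
\frac1S\frac{d}{dt}\big(S\langle G\rangle\big)=\Big\langle\partial_tG-\lambda(Y^2-Y_{\rm eq}^2)G'+qw\big[G+(Y_\phi-Y)G'\big]-DG''|\nabla Y|^2\Big\rangle, \tag{10}
$$

where $\partial_tG$ is taken at fixed $Y$. The flow has dropped out. The bounds below follow from different choices of $G$.

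### A. Arbitrary distribution of the modulus

Let $F(y,t)$ be the value at $t_E$ of the solution of the source-free equation

$$
\dot z=-\lambda(z^2-Y_{\rm eq}^2),\qquad z(t)=y. \tag{11}
$$

Define the segregated yield by

$$
Y_{\rm seg}\equiv\frac1{S_E}\left[S_IF(Y_I,t_I)+\int_{t_I}^{t_E}F\big(Y_\phi(t),t\big)\,dS(t)\right]. \tag{12}
$$

It is the abundance obtained if each element of plasma keeps the Higgsinos created with it and receives no others. We show that every solution of Eqs. (7) and (8) obeys

$$
\boxed{\,Y_{\rm seg}\le\langle Y\rangle(t_E)\le Y_{\rm hom}(t_E)\,} \tag{13}
$$

and that every value in $(Y_{\rm seg},Y_{\rm hom}]$ occurs.

#### 1. Upper bound

Take $G=Y$ in Eq. (10) and subtract the result from Eq. (9). The difference $\delta=Y_{\rm hom}-\langle Y\rangle$ satisfies

$$
\dot\delta=-\big[q+\lambda(Y_{\rm hom}+\langle Y\rangle)\big]\delta+\lambda\big(\langle Y^2\rangle-\langle Y\rangle^2\big). \tag{14}
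$$

The last term is non-negative and $\delta(t_I)=0$. Therefore $\delta\ge0$.

#### 2. Lower bound

Differentiating Eq. (11) with respect to its initial value gives

$$
F'(y,t)=\exp\left(-2\int_t^{t_E}\lambda z\,dt'\right)\in(0,1]. \tag{15}
$$

Since $z$ increases with $y$, $F'$ decreases with $y$. Thus $F$ is concave, and

$$
F(Y,t)+(Y_\phi-Y)F'(Y,t)\ge F(Y_\phi,t). \tag{16}
$$

Moreover, $F$ is constant along solutions of Eq. (11), so $\partial_tF=\lambda(y^2-Y_{\rm eq}^2)F'$.

Now take $G=F$ in Eq. (10). The first two terms cancel, and the diffusion term is non-negative. Using Eq. (16), $w\ge0$ and $\langle w\rangle=1$, we obtain

$$
\frac d{dt}\big(S\langle F\rangle\big)\ge\dot S\,F(Y_\phi,t). \tag{17}
$$

Because $F(y,t_E)=y$, integration gives the lower bound in Eq. (13).

#### 3. Optimality

Set $D=0$. Let $w=1/\eta$ in a comoving slab of volume fraction $\eta$, and $w=0$ elsewhere. Equation (7) is solved by a symmetric flow out of the slab. The yield inside remains uniform and obeys

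$$
\dot Y_\eta=-\lambda(Y_\eta^2-Y_{\rm eq}^2)+(q/\eta)(Y_\phi-Y_\eta). \tag{18}
$$

In a time $dt$, the entropy $(1-\eta)dS$ leaves the slab, and its yield afterwards follows Eq. (11). The exact abundance is therefore

$$
\langle Y\rangle(t_E)=\eta Y_\eta(t_E)+\frac{1-\eta}{S_E}\left[S_IF(Y_I,t_I)+\int_{t_I}^{t_E}F(Y_\eta,t)\,dS\right]. \tag{19}
$$

This expression is continuous in $\eta$ and equals $Y_{\rm hom}$ at $\eta=1$. As $\eta\to0$, $Y_\eta$ stays bounded and tends to $Y_\phi$ at each $t>t_I$, because the relaxation rate $q/\eta$ diverges. By dominated convergence, Eq. (19) tends to $Y_{\rm seg}$. All intermediate values are thus attained.

### B. Prescribed density distribution

The range narrows if the one-point distribution of $w$ is known, for example from an $N$-body calculation of the modulus alone. No information on the plasma flow is needed. Our argument is related to rearrangement comparisons for parabolic equations [17].

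Suppose that the distribution is known for $t\ge t_1$. Let $W(u,t)$, $0\le u\le1$, be its quantile function: it is non-decreasing in $u$ and has the same distribution as $w$. We assume that it is continuous. Let $Y_1\ge0$ be any constant with $Y(\mathbf x,t_1)\ge Y_1$; zero is always allowed. For each $\xi\in[0,1]$, solve

$$
\dot u=q\left[\int_0^uW(u',t)\,du'-u\right],\qquad u(t_1)=\xi, \tag{20}
$$

$$
\dot k=-\lambda(k^2-Y_{\rm eq}^2)+qW(u,t)(Y_\phi-k),\qquad k(t_1)=Y_1. \tag{21}
$$

These are the characteristics of Eqs. (7) and (8) for $D=0$, with the modulus arranged in plane layers of increasing density. We call this the stratified solution. We prove that

$$
\langle Y\rangle(t)\ge Y_{\rm str}(t)\equiv\int_0^1k\,du, \tag{22}
$$

provided $k\le Y_\phi$ whenever $q\ne0$.

This condition expresses efficient annihilation. Since $\dot Y_\phi\ge-HY_\phi$, it holds if $Y_1\le Y_\phi(t_1)$ and $\lambda(Y_\phi^2-Y_{\rm eq}^2)\ge HY_\phi$. For the parameters of Sec. V, the last inequality holds from $T\simeq m/20$ until $\Gamma_\phi t\sim B/B_*$. By then the modulus has disappeared, and we set $q=0$.

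First we show that the layers stay ordered. For $\xi'<\xi$, Eq. (20) gives $u_{\xi'}<u_\xi$, so $W_{\xi'}\le W_\xi$. The difference $\Delta=k_\xi-k_{\xi'}$ obeys

$$
\dot\Delta=-\big[\lambda(k_\xi+k_{\xi'})+qW_{\xi'}\big]\Delta+q(W_\xi-W_{\xi'})(Y_\phi-k_\xi), \tag{23}
$$

and hence remains non-negative.

Next, with $(y)_+=\max(y,0)$, define

$$
P(y,t)=S\,\big\langle(y-Y)_+\big\rangle. \tag{24}
$$

Let $P_{\rm str}$ be the same quantity for the stratified solution. Fix one characteristic and use $G=(k-Y)_+$ in Eq. (10), as a limit of smooth convex functions. The diffusion term is then non-positive. Substituting Eq. (21), we find

$$
\begin{aligned}
\frac1S\frac{d}{dt}P(k(t),t)&\le\Big\langle\theta(k-Y)\big[-\lambda(k^2-Y^2)+q(Y_\phi-k)(W-w)\big]\Big\rangle\\
&\le-\lambda\big\langle(k^2-Y^2)_+\big\rangle+q(Y_\phi-k)\big\langle(W-w)_+\big\rangle .
\end{aligned} \tag{25}
$$

For the stratified solution both steps are equalities. Indeed, by the ordering, the average runs over the layers $\xi'<\xi$, which have $Y\le k$ and $w\le W$. The last term in Eq. (25) depends only on the distribution of $w$, so it is the same for the two solutions.

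Subtract the two relations, and use

$$
(k^2-Y^2)_+=2k(k-Y)_+-2\int_0^k(y-Y)_+\,dy. \tag{26}
$$

For $E=P-P_{\rm str}$ and $N(t)=\max[0,\sup_yE(y,t)]$, this gives

$$
\frac d{dt}E(k(t),t)\le-2\lambda kE(k,t)+2\lambda\int_0^kE(y,t)\,dy\le2\lambda k\,[N-E(k,t)]. \tag{27}
$$

At $t_1$ we have $E\le0$. On every characteristic, therefore, $E\le2k_{\max}\int_{t_1}^t\lambda N\,dt'$, where $k_{\max}$ bounds all the $k$.

At each time the values of $k$ fill an interval. Below this interval $P_{\rm str}=0$, so $E$ is non-decreasing in $y$. Above it $\partial_yP_{\rm str}=S\ge\partial_yP$, so $E$ is non-increasing. The supremum of $E$ is thus reached on a characteristic, and

$$
N(t)\le2k_{\max}\int_{t_1}^t\lambda N\,dt'. \tag{28}
$$

Grönwall's inequality gives $N=0$. For large $y$ we have $E=S(Y_{\rm str}-\langle Y\rangle)$, which proves Eq. (22).

For given $W$ and $Y_1$, the stratified solution itself attains Eq. (22). The upper bound $Y_{\rm hom}$ also remains optimal at fixed $w$. For constant $D$, Eq. (10) with $G=Y^2$ gives $\int\langle|\nabla Y|^2\rangle dt=O(1/D)$. The Poincaré inequality and Eq. (14) then give $\delta\to0$ as $D\to\infty$.

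Equation (22) has a simple consequence. Let $W_{\min}(u)=\min[1,\min_{t\ge t_1}W(u,t)]$, and let $Y_{\rm hom}^{(1)}[B']$ solve Eq. (9) with $B$ replaced by $B'$, starting from zero at $t_1$. Since $\dot u\le0$, a layer ending at $u$ has had $W\ge W_{\min}(u)$ throughout. Its source term in Eq. (21) is then at least $q(W_{\min}Y_\phi-k)$, so

$$
\langle Y\rangle\ge\int_0^1du\;Y^{(1)}_{\rm hom}\big[W_{\min}(u)B\big]. \tag{29}
$$

For $B\gg B_*$, the homogeneous abundance depends only weakly on $B$ [4, 7]. A large reduction therefore requires nearly empty regions that occupy a sizable fraction of the volume.

### C. Self-gravitating halos

The slab used above was prescribed by hand. We now show that a modulus with a parabolic potential, moving under gravity alone, can also approach the lower bound. We treat it as collisionless matter, and take $D=0$, constant $g_*$, a long modulus era and $t_E\to\infty$. The expansion and disruption of decaying halos were described in Refs. [11, 12]. Here we need a bound valid through both stages.

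We measure time in units of $\Gamma_\phi^{-1}$, and the mean modulus and radiation densities $\rho$ and $r$ in units of $3M_{\rm Pl}^2\Gamma_\phi^2$. Then

$$
\dot\rho=-(3H+1)\rho,\qquad\dot r=\rho-4Hr,\qquad H^2=\rho+r. \tag{30}
$$

In the Appendix we show that

$$
\dot r<0,\qquad\int_0^\infty(\dot r+2r)_+\,dt\le\tfrac23 . \tag{31}
$$

Consider a comoving spherical cell of radius $a$, with the unit of length chosen so that $a\to t^{2/3}$ at early times. The modulus mass in the cell, multiplied by Newton's constant, is $\mathcal M=\frac29e^{-t}$.

At a time $t_v\ll1$, let this mass form a uniform ball of radius $R_v$ with the usual virial overdensity $18\pi^2$. Give a particle at $\mathbf x$ a tangential velocity of random direction and magnitude $J|\mathbf x|/R_v^2$, where

$$
J^2=\mathcal M(t_v)R_v,\qquad J\simeq0.20\,t_v^{1/3}. \tag{32}
$$

This is the Newtonian form of Einstein's cluster [18]. The force inside a uniform ball is linear in $\mathbf x$, so all orbital radii change by a common factor and the ball stays uniform. Including the gravity of the radiation, its radius obeys

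$$
\ddot R=\frac{J^2}{R^3}-\frac{\mathcal M}{R^2}-rR,\qquad\dot R(t_v)=0. \tag{33}
$$

We claim that $\dot R<4\sqrt J$ at all times. Define $b=J/R-\mathcal M/J$ and $Q^2=\dot R^2+b^2+rR^2$. Equation (33) and $\dot{\mathcal M}=-\mathcal M$ give

$$
\frac{dQ^2}{dt}=\frac{2b\mathcal M}{J}+\dot rR^2, \tag{34}
$$

$$
\frac d{dt}\big(Q^2-2R\dot R\big)=-2(\dot R^2+b^2)+(\dot r+2r)R^2. \tag{35}
$$

Initially $b=0$. For small $t_v$ we have $r\simeq4/(15t_v)$, so $Q^2\simeq2J/(15\pi)<J/12$. We also have $R_v<R_*\equiv\sqrt J/2$. Until $R$ first reaches $R_*$, Eqs. (31) and (35) imply

$$
(\dot R-R)^2+b^2+rR^2\le\tfrac53R_*^2+\tfrac1{12}J=\tfrac12J. \tag{36}
$$

This proves the claim up to that time.

When $R=R_*$, Eq. (36) gives $Q\le R_*+\sqrt{J/2}$ and $\mathcal M/J\le J/R_*+\sqrt{J/2}$. Their sum is at most $(\frac52+\sqrt2)\sqrt J<4\sqrt J$. Equation (34) implies $\dot Q\le\mathcal M/J$, so $Q+\mathcal M/J$ never increases. Since $\dot R\le Q$, the claim holds afterwards as well. Consequently,

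$$
R(t)\le R_v+4\sqrt J\,t. \tag{37}
$$

For fixed $0<t_a<t_b$ and small $t_v$, the halo thus stays inside its cell until $t_b$. Between $t_a$ and $t_b$ it lies within a comoving sphere of volume fraction $\eta=O(t_v^{1/2})$.

It remains to bound the abundance. Write $F_\infty(t)=F(\infty,t)$. Outside this sphere there is no source and the flow is outward. Each element of plasma therefore keeps the value of $F$ that it had at $t_a$ or on leaving the sphere. After $t_b$, Eqs. (10) and (15) give $d(S\langle F\rangle)\le(F_\infty+Y_\phi)dS$ for any $w$. Altogether,

$$
S_E\langle Y\rangle\le S(t_a)F_\infty(t_a)+\int_{t_a}^\infty F_\infty\,dS+\eta S(t_b)F_\infty(t_b)+\int_{t_b}^\infty Y_\phi\,dS. \tag{38}
$$

Taking $t_v\to0$, and then $t_a\to0$ and $t_b\to\infty$, we obtain

$$
\limsup_{t_v\to0}\,\langle Y\rangle\le\frac1{S_E}\int_0^\infty F_\infty\,dS=\lim_{B\to\infty}Y_{\rm seg}. \tag{39}
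$$

Differences of $1/z$ do not grow under Eq. (11), so $0\le1/F(Y_\phi,t)-1/F_\infty(t)\le1/Y_\phi$. The right-hand side of Eq. (39) therefore exceeds $Y_{\rm seg}$ only by a relative amount of order $B_*/B$. To this accuracy, isolated halos that form early saturate the lower bound.

## V. RESULT

We now evaluate $Y_{\rm seg}$ for a long modulus era, so that $S_I\ll S_E$. Dropping $Y_{\rm eq}$ from Eq. (11) can only lower $F$. Hence

$$
Y_{\rm seg}\ge\frac1{S_E}\int\frac{dS(t)}{Y_\phi^{-1}(t)+\int_t^{t_E}\sigma s\,dt'}. \tag{40}
$$

This becomes an equality when almost all the entropy is produced below the freeze-out temperature. In the cases of Table I, at most a few percent is produced above it.

For $B\gg B_*$, the term $Y_\phi^{-1}$ is negligible. With constant $\sigma$ and $g_*$, we then have

$$
Y_{\rm seg}=c\,\frac{\Gamma_\phi}{\sigma s(T_{\rm R})},\qquad c=\frac1{S_E}\int\frac{dS}{I(t)}\simeq1.53,\qquad I(t)=\int_t^\infty r^{3/4}dt'. \tag{41}
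$$

The pure number $c$ is fixed by Eq. (30) and evaluated in the Appendix. We use Eq. (1), $\Gamma_\phi/s(T_{\rm R})=0.755/(\sqrt{g_*}M_{\rm Pl}T_{\rm R})$ and $\Omega h^2=2.74\times10^8\,mY/{\rm GeV}$ to find

$$
\boxed{\;\Omega_{\rm seg}h^2\simeq\frac{0.12}{K}\left(\frac{6.5\ {\rm GeV}}{T_{\rm R}}\right)\left(\frac{m}{500\ {\rm GeV}}\right)^3\left(\frac{80}{g_*}\right)^{1/2}\;} \tag{42}
$$

This smallest abundance is independent of $B$ and $m_\phi$.

By Sec. IV A, the observed density requires $\Omega_{\rm seg}h^2\le0.12\le\Omega_{\rm hom}h^2$, and every interior point of this region is realized by some distribution of the modulus. Table I gives the resulting masses. We estimate an uncertainty of about 10% in Eq. (42), from $K$ and the temperature dependence of $\sigma$ and $g_*$. It corresponds to about 3% in the mass.

| $T_{\rm R}$ (GeV) | Smallest $m$ (GeV), homogeneous [7] | Largest $m$ (GeV), Eq. (42) |
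|---|---|---|
| 5 | 300 | 470 |
| 10 | 400 | 590 |
| 20 | 500 | 740 |

*TABLE I. Range of the Higgsino mass giving $\Omega h^2=0.12$. The last column uses $K=1.05$ and $g_*=80$.*

At the three points quoted from Ref. [7], Eq. (42) gives $\Omega_{\rm seg}/\Omega_{\rm hom}\simeq0.3$. Equivalently, a 500 GeV Higgsino can be the DM for $T_{\rm R}$ between about 6 and 20 GeV.

The large ratio comes from the tail of the decay. A homogeneous modulus keeps replenishing the whole plasma until $\Gamma_\phi t\sim\ln(B/B_*)$, long after most of its energy has been released. A segregated modulus supplies Higgsinos only to the plasma it is creating. Most of that plasma is created at $\Gamma_\phi t\sim1$, and its Higgsinos annihilate undisturbed from then on.

The lower bound also limits the mass at every $T_{\rm R}$. For constant $g_*$, the cooling rate divided by that of a radiation-dominated universe at the same temperature is $\gamma=-\dot r/(4r^{3/2})$. Its minimum is $\gamma_0\simeq0.80$ (see the Appendix).

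Let $Y_{\rm th}(T)\ge Y_{\rm eq}$ be the standard thermal solution, and put $Z=\gamma_0Y_{\rm th}(T(t))$. Then

$$
\dot Z=-\frac{\gamma}{\gamma_0}\lambda\big(Z^2-\gamma_0^2Y_{\rm eq}^2\big)\le-\lambda\big(Z^2-Y_{\rm eq}^2\big). \tag{43}
$$

Thus $Z$ is a subsolution of Eq. (11), and $F_\infty(t)$ is at least $\gamma_0$ times the thermal relic yield. For $B\gg B_*$, it follows that

$$
\Omega\gtrsim0.80\,\Omega_{\rm th}. \tag{44}
$$

With the thermal mass of 1.2 TeV found in Ref. [7] and the approximate scaling $\Omega_{\rm th}\propto m^2$, this gives $m\lesssim1.35$ TeV. Enhanced annihilation near the halos therefore cannot make a multi-TeV Higgsino viable in this regime.

## VI. CONCLUSIONS AND DISCUSSION

We have extended the calculation of non-thermal Higgsino DM to a modulus with an arbitrary sub-horizon distribution. The homogeneous result is the largest possible abundance, and Eq. (12) is the optimal lower bound. The curve relating $T_{\rm R}$ to the Higgsino mass becomes a band. For $T_{\rm R}=5$–20 GeV, its width is a factor of about three in $T_{\rm R}$, or 1.5 in the mass, which is much larger than the Sommerfeld correction. Since $\sigma(T)$ was arbitrary, the bounds also apply to winos and other pair-annihilating DM that is kinetically coupled to the plasma.

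Equations (13), (22) and (39) are exact consequences of the transport equations under the conditions stated with them. The accuracy of those equations rests on the separation of scales estimated in Secs. II and III. The numbers in Sec. V involve the further approximations described there.

We have not determined where in the band a particular primordial spectrum lies. The halos of Sec. IV C form early and remain isolated. Halos that keep merging until the decay spread their remnants more widely, and we expect them to give an intermediate abundance. Simulations like those of Ref. [13] can provide the density distribution during the first ten to twenty lifetimes. Equation (22) would then turn it into the optimal lower limit on the relic density, without any simulation of the plasma.

## APPENDIX: BACKGROUND EVOLUTION

We use the units of Eq. (30). The radiation fraction $f=r/H^2$ obeys

$$
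\dot f=(1-f)(1-Hf),\qquad\frac{d}{dt}H^{-1}=\frac{3+f}2, \tag{A1}
$$

with $f=H^{-1}=0$ at $t=0$. The power-series solution is

$$
Hf=\tfrac25-\tfrac3{25}t+0.01418\,t^2+0.00123\,t^3-0.00061\,t^4+0.00004\,t^5+\cdots, \tag{A2}
$$

together with $1-f=\exp(-t+\int_0^tHf\,dt')$.

### 1. Proof of Eq. (31)

The quantity $\zeta=Hr/\rho$ satisfies

$$
\dot\zeta=\zeta+H\left[1-\tfrac12(5+f)\zeta\right],\qquad\zeta=\tfrac25+\tfrac3{25}t+\cdots. \tag{A3}
$$

Using $Hf=\zeta(1-f)$, we find $\dot\zeta=\zeta(4+f)/5>0$ whenever $\zeta=2/5$. Hence $\zeta\ge2/5$ at all times, which means $\dot r\le-\frac32Hr<0$.

Furthermore, $-\dot H=\frac32\rho+2r\ge2r$. Therefore

$$
\int_0^\infty(\dot r+2r)_+\,dt\le\frac12\int_0^{4/3}\left(2-\tfrac32H\right)dH=\frac23. \tag{A4}
$$

### 2. The constants $c$ and $\gamma_0$

Since $a^3\rho\propto e^{-t}$, we may normalize the entropy as

$$
S=\frac{f^{3/4}H^{-1/2}e^{-t}}{1-f}. \tag{A5}
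$$

Equations (30) and (A1) also give

$$
I=H^{1/2}-\int_t^\infty\left[\frac{3+f}4-f^{3/4}\right]H^{3/2}dt',\qquad\gamma=\frac{4Hf-1+f}{4Hf^{3/2}}. \tag{A6}
$$

Table II was evaluated by hand. We used Eq. (A2) for $t\le1.5$ and Simpson steps of Eq. (A1) at later times. For $t\ge1$, $I$ follows from Eq. (A6), whose integrand falls exponentially. For $t<1$, we integrated $r^{3/4}\simeq[4/(15t)]^{3/4}(1-0.3t+0.0516t^2-0.0039t^3)$.

| $t$ | $f$ | $H^{-1}$ | $S/S_E$ | $1/I$ | $\gamma$ |
|---|---|---|---|---|---|
| 0 | 0 | 0 | 0 | 0.473 | $\infty$ |
| 0.1 | 0.059 | 0.151 | 0.042 | 0.778 | 1.62 |
| 0.25 | 0.142 | 0.384 | 0.123 | 0.926 | 1.12 |
| 0.5 | 0.270 | 0.785 | 0.259 | 1.109 | 0.90 |
| 1 | 0.481 | 1.630 | 0.490 | 1.406 | 0.81 |
| 1.5 | 0.639 | 2.521 | 0.658 | 1.666 | 0.81 |
| 2 | 0.754 | 3.446 | 0.774 | 1.905 | 0.83 |
| 3 | 0.890 | 5.361 | 0.904 | 2.334 | 0.88 |
| 4 | 0.953 | 7.324 | 0.961 | 2.714 | 0.93 |
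| 6 | 0.992 | 11.30 | 0.994 | 3.36 | 0.98 |

*TABLE II. The background solution.*

The trapezoidal rule in $S/S_E$ gives 1.51 from $t\le6$, and the exponential tail adds 0.02. Thus $c\simeq1.53$. The minimum of $\gamma$ lies near $t=1.25$, where Eq. (A2) gives $\gamma_0\simeq0.80$.

As a check, Eq. (A5) tends to $S_E\simeq1.065$. Then $S_E^{4/3}\simeq1.09$, which agrees with the entropy-production constant of Scherrer and Turner [19].

## REFERENCES

[1] M. Cirelli, A. Strumia and M. Tamburini, arXiv:0706.4071; M. Cirelli, N. Fornengo and A. Strumia, arXiv:hep-ph/0512090.

[2] T. Moroi and L. Randall, arXiv:hep-ph/9906527.

[3] G. B. Gelmini and P. Gondolo, arXiv:hep-ph/0602230.

[4] G. L. Kane, P. Kumar, B. D. Nelson and B. Zheng, arXiv:1502.05406.

[5] M. Drees and F. Hajkarim, arXiv:1711.05007.

[6] C. Han, Phys. Lett. B **798**, 134997 (2019).

[7] H. Fukuda, Q. Li, T. Moroi and A. Niki, arXiv:2410.15733.

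[8] J. Fan and M. Reece, arXiv:2609.01504.

[9] C. Pallis, arXiv:2609.33869.

[10] K. Jedamzik, M. Lemoine and J. Martin, arXiv:1002.3039; A. L. Erickcek and K. Sigurdson, arXiv:1106.0536.

[11] C. Blanco, M. S. Delos, A. L. Erickcek and D. Hooper, arXiv:1906.00010.

[12] G. Barenboim, N. Blinov and A. Stebbins, arXiv:2107.10293.

[13] H. Ganjoo and M. S. Delos, arXiv:2306.14961.

[14] K. Enqvist and J. McDonald, arXiv:hep-ph/9803380.

[15] M. Fujii and K. Hamaguchi, arXiv:hep-ph/0110072; arXiv:hep-ph/0205044.

[16] P. V. Danckwerts, Chem. Eng. Sci. **8**, 93 (1958); Th. N. Zwietering, Chem. Eng. Sci. **11**, 1 (1959); S. P. Chauhan, J. P. Bell and R. J. Adler, Chem. Eng. Sci. **27**, 585 (1972).

[17] A. Alvino, G. Trombetti and P.-L. Lions, Ann. Inst. H. Poincaré C **7**, 37 (1990).

[18] A. Einstein, Ann. Math. **40**, 922 (1939).

[19] R. J. Scherrer and M. S. Turner, Phys. Rev. D **31**, 681 (1985).
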